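\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\newcommand{\un}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
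\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\T}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\rK}{\mathrm K}
\newcommand{\upi}{\underline\pi}
\newcommand{\uK}{\underline{\mathbf K}}

\title{Stable motivic homotopy types at infinity of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute and classify the stable motivic homotopy types at infinity of smooth surfaces.
For a boundary made of rational curves with even self-intersections, Dubouloz, D\'eglise and {\O}stv{\ae}r express this type as the fiber of a block matrix, and identify one block with a quadratic Mumford matrix.
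We give a formula for the entire map.
It uses no orientation, allows any genus and any dual graph, and holds for framed plumbings of any dimension over any base.
Over an algebraically closed field of any characteristic we obtain a complete set of invariants for all smooth surfaces: the number of ends, a finite abelian group, a $1$-motive, and a class $\kappa$ in a quotient of a Somekawa $K$-group.
In particular, the boundary motive determines the stable type. This fails over finite fields and in dimension three.
The class $\kappa$ specializes to Steinberg symbols and to the Faber--Pandharipande cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Outside a compact set, a smooth complex algebraic surface is a collar on a closed oriented $3$-manifold.
Following Mumford \cite{Mum}, one assembles this manifold by plumbing circle bundles over the boundary curves of a compactification.
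Its stable homotopy type remembers only its homology.
The motivic analog remembers more, and this article determines exactly how much more.

Let $X$ be a smooth scheme over a base $S$, let $D\subset X$ be a closed subscheme which is proper over $S$, and put $U=X-D$.
We define the \emph{link} $L(X,D)$ in $\SH(S)$ by the exact homotopy sequence
\begin{equation}\label{eq:link}
L(X,D)\longrightarrow \Pi(D)\xrightarrow{\ \beta\ }\Pi(X/U),
\end{equation}
where the \emph{plumbing map} $\beta$ is induced by $D\to X\to X/U$.
If $X$ is proper, the link is the stable motivic homotopy type at infinity $\Pi^\infty(U)$ of Dubouloz, D\'eglise and {\O}stv{\ae}r \cite[Proposition 3.2.2]{DDO1}, and its motive is Wildeshaus' boundary motive \cite{Wil1}.
If $D$ is the exceptional locus of a resolution of an isolated singularity, it is the motivic link of the singularity \cite{DDO2}.

Suppose $X$ is a surface over a semi-local essentially smooth scheme over a field, and the components $D_i$ of $D$ are rational curves with orientable normal bundles.
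Then \cite[Theorem 6.2.7]{DDO1} writes
\begin{equation}\label{eq:blocks}
\beta=\begin{pmatrix}a&b'\\ b&\mu\end{pmatrix}
\end{equation}
and shows that $\mu$ is a matrix of quadratic intersection degrees.
The blocks $a$, $b$, $b'$ are not computed there.
In the expanded version \cite[\S5]{DDO2}, the theorem is extended over a field to curves of any genus for which $\omega_X|_D$ and all $\omega_{D_i}$ are orientable, and the entries are described in terms of chosen orientation classes.

Our first result is a formula for the whole of $\beta$, in which orientations play no role.
Let the $D_i$ be smooth subschemes of any dimensions, with normal bundles $N_i$, meeting transversally and without triple points.
Choose nowhere vanishing sections $v_{ij}$ of $N_i$ along $D_i\cap D_j$.
For curves on a surface over a semi-local base, such sections always exist.
Theorem \ref{thm:plumbing} shows, over any base and in any motivic $\infty$-category, that
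\begin{equation}\label{eq:intro-plumbing}
\beta=\sum_i \iota_i\, e_i\,\pi_i+\sum_{i\neq j}\iota_i\, v_{ji*}\,v_{ij}^!\,\pi_j .
\end{equation}
Here $\pi_i$ and $\iota_i$ are the restriction to and the inclusion of the open stratum of $D_i$, the map $e_i$ is a relative Euler class of $N_i$, and $v_{ji*}$, $v_{ij}^!$ are the direct image and the Gysin map of a tangential base point.

For a surface over a perfect field, choose rational sections $\sigma_i$ of $N_i$ which are invertible at the nodes.
On motives, \eqref{eq:intro-plumbing} then becomes a sum of symbols with entries in the Picard scheme of $D$ (Theorem \ref{thm:symbols}):
\begin{equation}\label{eq:intro-symbols}
\beta=\sum_i\sum_{x\in D_i}\ord_x(\sigma_i)\,\{[x],[x]\}_x+\sum_{i\ne j}\sum_{x\in D_i\cap D_j}\{[\sigma_i(x)],[-\sigma_j(x)]\}_x .
\end{equation}
Taking degrees in both entries returns Mumford's matrix.
For rational curves, we obtain all four blocks of \eqref{eq:blocks} on motives in closed form. The entries of $a$ lie in $K_2$ of the base field.

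Our main result is a classification.
Let $k$ be algebraically closed, and let $D$ be any proper strict normal crossing divisor on a smooth surface.
We attach to $(X,D)$ four invariants:
\begin{itemize}
\item the number $c$ of connected components of $D$;
\item the torsion subgroup $\Phi$ of the cokernel of the intersection matrix $\mu$;
\item the $1$-motive $\sM=[\ker\mu\to\Pic^0_D]$;
\item a class $\kappa\in\Hom(\un,\sM\otimes\sM)$, read off from \eqref{eq:intro-symbols}.
\end{itemize}
Theorem \ref{thm:classification} shows that two links are isomorphic in $\SH(k)$ if and only if their motives are isomorphic, and if and only if
\[
c=c',\qquad \Phi\simeq\Phi',\qquad (\phi\otimes\psi)(\kappa)=\kappa'\quad\text{for some isomorphisms }\phi,\psi\colon\sM\to\sM'.
\]
There is no restriction on the genera, the dual graph, the self-intersections or the characteristic, and no prime is inverted.
The theorem therefore applies to every smooth surface and to every normal surface singularity over $k$.

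The class $\kappa$ cannot be omitted.
In Section \ref{sec:examples} we construct smooth affine surfaces $U_{s,t}$ which satisfy the hypotheses of \cite[Theorem 6.2.7]{DDO1} and have the same boundary curve, Mumford matrix and $1$-motive, such that
\[
\Pi^\infty(U_{s,t})\simeq\Pi^\infty(U_{s',t'})\iff\{s,t\}=\pm\{s',t'\}\ \text{ in }K_2(k).
\]
Over $\overline\FF_p$ the class $\kappa$ always vanishes.
Over $\overline\QQ$, its vanishing for all smooth boundaries is equivalent to the Bloch--Beilinson conjecture for zero-cycles on products of two curves.
We also show that the motive does not determine the stable type for surfaces over finite fields, or for complex threefolds.
For surfaces over any perfect field, the Milnor--Witt motive does determine it (Proposition \ref{prop:truncation}).

Several ideas come from earlier work.
Tangential base points are due to Deligne \cite{Del}; see Levine \cite{Lev} for a motivic version.
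Wildeshaus \cite{Wil2} constructs one-extensions of motives from configurations of rational curves on a surface. These are related to the blocks $b$ and $b'$, whereas $\kappa$ is in the nature of a two-extension.
The splitting of the top cell in \S\ref{ss:cells} adapts an argument of R\"ondigs \cite{Ron} for curves, and Lemma \ref{lm:conservative} is a variant of Bachmann's conservativity theorem \cite{Bac}.
Conservativity detects whether a given map is invertible. The additional point here is that an isomorphism of motives, once the extreme cells are removed, comes from a map of spectra.

\begin{rem}
Formula \eqref{eq:intro-plumbing} does not cover triple intersections, so it does not treat all normal crossing boundaries in dimension at least three.
The explicit classification is proved over algebraically closed fields only, and we do not describe which quadruples $(c,\Phi,\sM,\kappa)$ occur.
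\end{rem}

\subsubsection*{Conventions}
Base schemes are quasi-compact and quasi-separated, and schemes over a base are separated of finite type.
We fix a motivic $\infty$-category $\T$ as in \cite{CD,DDO1}, the main example being $\SH$.
A \emph{log pair} over a perfect field is a smooth equidimensional scheme $X$ with a proper strict normal crossing divisor $D$.
A \emph{log surface} is a log pair of dimension two.

\section{Preliminaries and notation}

\subsection{Motivic spectra and motives}

\begin{num}
For $f\colon Y\to S$ and a virtual bundle $v$ on $Y$, we write
\[
\Pi(Y,v)=f_!(\Th(v)\otimes f^!\un),\qquad \Pi(Y)=\Pi(Y,0),\qquad \Pi^c(Y)=f_*f^!\un,\qquad h(Y)=f_*\un .
\]
If $Y$ is smooth and proper, $\Pi(Y,v)$ is rigid with dual $\Pi(Y,-v-T_Y)$.
We use purity for closed immersions of smooth schemes, and its compatibility with transversal base change; see \cite{CD,DJK}.
\end{num}

\begin{num}\label{num:t}
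Let $k$ be a perfect field and put $\GG=\un(1)[1]\in\SH(k)$.
We use Morel's homotopy $t$-structure, whose heart is the category of homotopy modules; see \cite{Mor1,Mor3}.
Connective spectra are stable under tensor products and under $\GG^{\pm1}\otimes-$.
If $E$ is $1$-connective then $[\un,E]=0$, and a spectrum which is $n$-connective for all $n$ is zero.
If $Y$ is smooth and $v$ has rank $r$, then $\Pi(Y,v)$ is $r$-connective.
A homotopy module which vanishes on all finitely generated fields $F/k$ is zero.

We have $\upi_0(\un)=\uK^{MW}$ and $\upi_0(H\ZZ)=\uK^M=\uK^{MW}/\eta$.
The kernel $\cI$ of $\uK^{MW}\to\uK^M$ satisfies
\[
\cI_q(F)=\mathrm I^{q+1}(F).
\]
Here $\mathrm I^n(F)$ is the $n$th power of the fundamental ideal of the Witt ring, and is the whole ring for $n\le0$.
This is due to Morel \cite{Mor2}; see \cite{Car} for characteristic $2$.

Let $Y$ be smooth and proper and let $v$ have rank $0$.
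By duality and \cite[Chapter 5]{Mor3}, the groups $\upi_*(\Pi(Y,v)\otimes\cI)_q(F)$ are the homology groups of the Rost--Schmid complex
\begin{equation}\label{eq:RS}
\cdots\to\bigoplus_{y\in (Y_F)_{(1)}}\mathrm I^{q+2}(F(y))\to\bigoplus_{y\in (Y_F)_{(0)}}\mathrm I^{q+1}(F(y)).
\end{equation}
Its terms are twisted by lines, which we omit from the notation.
\end{num}

\begin{num}\label{num:motives}
We let $\DM$ be the category of $H\ZZ$-modules and write $M(E)=H\ZZ\otimes E$.
By duality, the thick subcategory of $\DM(k)$ generated by the twists of smooth proper schemes embeds fully faithfully into Voevodsky's category, in every characteristic \cite{RO}.
We view semi-abelian varieties and finitely generated abelian groups as motives, namely as sheaves placed in degree $0$.
Thus $\un(1)[1]=\Gm$, and $M(C)=\un\oplus J\oplus\un(1)[2]$ for a smooth proper connected curve with a rational point and Jacobian $J$; see \cite[\S3.4]{Voe1}.
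For a morphism $Z\to Y$ of smooth schemes, maps $M(Y)/M(Z)\to\un(1)[2]$ form the group $\Pic(Y,Z)$ of line bundles on $Y$ trivialized over $Z$.

For $\xi\colon\un\to P$ and $\xi'\colon\un\to P'$ we write $\{\xi,\xi'\}=\xi\otimes\xi'$.
If $\xi,\xi'$ are defined over the residue field of a closed point $x$, then $\{\xi,\xi'\}_x$ denotes the transfer of this symbol to $k$.
We put
\[
\rK(P,P')=\Hom(\un,P\otimes P').
\]
For semi-abelian varieties this is Somekawa's $K$-group, by Kahn--Yamazaki \cite{KY}.
In particular $\rK(\Gm,\Gm)=K_2(k)$, and for $k$ algebraically closed these groups are generated by the symbols of $k$-points.
\end{num}

\subsection{Pointed objects}

\begin{num}
A \emph{pointed object} of a stable symmetric monoidal $\infty$-category is a map $\un\to Q$.
We denote its fiber by $\overline Q$, and the map induced by a pointed map $\epsilon$ by $\bar\epsilon$.
The factorizations of $\un\to Q\otimes Q'$ through $Q'$ and through $Q$ give natural exact sequences
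\begin{equation}\label{eq:pr}
\overline{Q'}\to\overline{Q\otimes Q'}\xrightarrow{\rm pr}\overline Q\otimes Q',
\qquad
\overline{Q}\to\overline{Q\otimes Q'}\xrightarrow{\rm pr'}Q\otimes\overline{Q'} .
\end{equation}
\end{num}

\begin{lm}\label{lm:leibniz}
Let $B$ be a commutative algebra, let $K=\overline B$, and let $\epsilon\colon Q\to B$, $\epsilon'\colon Q'\to B$ be pointed maps.
Assume $K\otimes\overline{Q'}=0$.
Then the map $\overline{Q\otimes Q'}\to K$ induced by the product $\epsilon\cdot\epsilon'$ is the sum of the two composites
\begin{gather*}
\overline{Q\otimes Q'}\xrightarrow{\rm pr}\overline Q\otimes Q'\xrightarrow{\bar\epsilon\otimes1}K\otimes Q'\simeq K,\\
\overline{Q\otimes Q'}\xrightarrow{\rm pr'}Q\otimes\overline{Q'}\xrightarrow{\epsilon\otimes1}B\otimes\overline{Q'}\simeq\overline{Q'}\xrightarrow{\bar\epsilon'}K .
\end{gather*}
\end{lm}

\begin{proof}
By naturality of \eqref{eq:pr} we may assume that $Q=B$ and that $\epsilon$ is the identity.
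By hypothesis, the maps $K\to K\otimes Q'$ and $\overline{Q'}\to B\otimes\overline{Q'}$ are isomorphisms.
So \eqref{eq:pr} exhibits $\overline{B\otimes Q'}$ as $K\oplus\overline{Q'}$, with projections $\rm pr$ and $\rm pr'$.
The pointed map $B\otimes Q'\to B$ restricts to the identity on $B$ and to $\epsilon'$ on $Q'$.
It therefore induces $(\mathrm{id},\bar\epsilon')$ on $K\oplus\overline{Q'}$.
\end{proof}

\section{Computation of the plumbing map}

\subsection{Framed plumbings}

\begin{df}
A \emph{plumbing} over $S$ is a smooth $S$-scheme $p\colon X\to S$ with a finite family of closed subschemes $\nu_i\colon D_i\to X$, $i\in I$.
We require the $D_i$ to be smooth and proper over $S$, to meet pairwise transversally, and to have no triple intersections.
We write $N_i$ for the normal bundle of $D_i$, and
\[
D=\bigcup_i D_i,\qquad D_{ij}=D_i\cap D_j,\qquad\Sigma=\bigcup_{i\ne j}D_{ij},\qquad D_i^\circ=D_i-\Sigma .
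\]
A \emph{framing} is a nowhere vanishing section $v_{ij}$ of $N_i|_{D_{ij}}$ for each ordered pair $i\neq j$.
\end{df}

By transversality, $v_{ij}$ is also a normal vector field of $D_{ij}$ in $D_j$.

\begin{num}
Let $z\colon Z\to X$ be a closed immersion with open complement $u$.
Localization gives exact sequences in $\T(X)$
\[
A_Z=z_*z^!\un\to\un\to Q_Z=u_*\un,\qquad K_Z=u_!\un\to\un\to B_Z=z_*\un .
\]
Tensoring with $B_Z$ is restriction to $Z$.
We have $p_\sharp A_Z=\Pi(Z)$ and $p_\sharp B_Z=\Pi(X/X-Z)$, and $\beta$ is obtained by applying $p_\sharp$ to $A_D\to\un\to B_D$.
For $Z=D_i$ we write $A_i$, $Q_i$, $B_i$.
We put $Q_i'=\bigotimes_{j\ne i}Q_j$.
\end{num}

\begin{lm}\label{lm:Q}
\begin{enumerate}
\item For $J\subset I$ and $Z=\bigcup_{j\in J}D_j$, we have $Q_Z\simeq\bigotimes_{j\in J}Q_j$.
\item There is a canonical pointed isomorphism $q_*\un\simeq Q_i|_{D_i}$, where $q\colon N_i^\times\to D_i$ is the complement of the zero section.
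If $D_i$ is a divisor, it is induced by the canonical section $X-D_i\to\cO(D_i)^\times$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The question is local, so we may assume $J=\{i,j\}$.
The natural map $A_i\otimes E\to\nu_{i*}\nu_i^!E$ is invertible for $E=\un$.
It is invertible for $E=A_j=\nu_{j*}\Th(-N_j)$, by proper base change and transversality.
So it is invertible for $E=Q_j$.
This says that $Q_i\otimes Q_j$ is the direct image of $Q_j|_{X-D_i}$, as claimed.

(2) Form the same pointed object for $D_i\times\Aff^1$ inside the deformation space of $X$ to $N_i$, and restrict it to $D_i\times\Aff^1$.
By purity, the result is the cofiber of a map $\Th(-N_i)\to\un$, and its formation commutes with restriction to the fibers over $0$ and $1$.
By homotopy invariance, it is pulled back from $D_i$.
We may thus take $X=N_i$.
In that case the pullback of $q_*\un$ to $N_i$ maps to $Q_i$ by adjunction, and this map is invertible along the zero section.
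For a divisor, the map induced by the canonical section extends over the deformation space, and on $N_i$ it is the map just described.
\end{proof}

\begin{num}\label{num:maps}
Fix a framing.
By Lemma \ref{lm:Q}(2), pullback along $v_{ij}$ defines a pointed map $Q_i|_{D_{ij}}\to\un$.
On the rest of $\Sigma$ we have $Q_i=\un$.
Together these give a pointed map
\[
\epsilon_i\colon Q_i\to B_\Sigma,\qquad\text{and hence}\qquad\bar\epsilon_i\colon A_i\to K_\Sigma .
\]
Localization, Lemma \ref{lm:Q}(1) and purity give identifications
\[
p_\sharp(A_i\otimes Q_i')=\Pi^c(D_i^\circ),\qquad
p_\sharp(B_i\otimes K_\Sigma)=\Pi(D_i^\circ,N_i),\qquad
p_\sharp(B_i\otimes A_j)=\Pi(D_{ij},N_i).
\]
Applying $p_\sharp$ to ${\rm pr}\colon A_D\to A_i\otimes Q_i'$ and to $B_i\otimes K_\Sigma\to B_D$, we get the restriction and the inclusion
\[
\pi_i\colon\Pi(D)\to\Pi^c(D_i^\circ),\qquad\iota_i\colon\Pi(D_i^\circ,N_i)\to\Pi(X/U).
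\]
The framing provides three more maps.
\begin{itemize}
\item The \emph{relative Euler map} $e_i\colon\Pi^c(D_i^\circ)\to\Pi(D_i^\circ,N_i)$ is induced by
\[
A_i\otimes Q_i'\simeq B_i\otimes A_i\otimes Q_i'\xrightarrow{\bar\epsilon_i}B_i\otimes K_\Sigma\otimes Q_i'\simeq B_i\otimes K_\Sigma .
\]
It is the cap product with the Euler class of $N_i$ relative to the sections $v_{ij}$.
\item The \emph{tangential Gysin map} $v_{ij}^!\colon\Pi^c(D_j^\circ)\to\Pi(D_{ij},N_i)$ is induced by
\[
A_j\otimes Q_j'\to B_i\otimes A_j\otimes Q_j'\simeq B_i\otimes A_j\otimes Q_i\xrightarrow{\epsilon_i}B_i\otimes A_j\otimes B_\Sigma\simeq B_i\otimes A_j .
\]
It extends the Gysin map of $D_{ij}\subset D_j$.
\item The \emph{tangential direct image} $v_{ji*}\colon\Pi(D_{ij},N_i)\to\Pi(D_i^\circ,N_i)$ is induced by
\[
B_i\otimes A_j\xrightarrow{\bar\epsilon_j}B_i\otimes K_\Sigma .
\]
It lifts the direct image of $D_{ij}\subset D_i$.
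\end{itemize}
\end{num}

\subsection{The plumbing formula}

\begin{thm}\label{thm:plumbing}
For every framed plumbing over $S$, the link $L(X,D)\in\T(S)$ is the homotopy fiber of
\[
\beta=\sum_i \iota_i\, e_i\,\pi_i+\sum_{i\neq j}\iota_i\, v_{ji*}\,v_{ij}^!\,\pi_j .
\]
\end{thm}

\begin{proof}
The product of the $\epsilon_i$ is a pointed map $\epsilon\colon Q_D=\bigotimes_iQ_i\to B_\Sigma$.
So $A_D\to\un\to B_D$ factors as
\[
A_D\xrightarrow{\bar\epsilon}K_\Sigma\to B_D\otimes K_\Sigma=\bigoplus_iB_i\otimes K_\Sigma\to B_D .
\]
The last arrow induces $(\iota_i)_i$.
It remains to compute the component $A_D\to B_i\otimes K_\Sigma$, which is adjoint to the restriction of $\bar\epsilon$ to $D_i$.

On $D_i$ we have $\overline{Q_i'}=\bigoplus_{j\ne i}A_j$, because the $D_{ij}$ are disjoint.
This object is supported on $\Sigma$, so its tensor product with $K_\Sigma$ is zero.
We apply Lemma \ref{lm:leibniz} in $\T(D_i)$ to $\epsilon_i$ and $\prod_{j\ne i}\epsilon_j$.
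The first composite in the lemma gives $e_i\pi_i$.
The second is a sum over $j\neq i$ of composites
\[
A_D\to Q_i\otimes A_j\xrightarrow{\epsilon_i}A_j\xrightarrow{\bar\epsilon_j}K_\Sigma\qquad\text{in }\T(D_i).
\]
The first arrow has its target supported on $D_{ij}$, so it can be computed near $D_{ij}$.
There $Q_i'=Q_j$ and $Q_j'=Q_i$, and the arrow is the restriction of the map which defines $\pi_j$.
So the $j$th composite gives $v_{ji*}v_{ij}^!\pi_j$.
\end{proof}

The diagonal terms can be localized as well.

\begin{prop}\label{prop:index}
Let $z\colon Z\to D_i$ be a closed subscheme, smooth over $S$ and disjoint from $\Sigma$.
Let $\sigma$ be a nowhere vanishing section of $N_i$ on $D_i-Z$ which extends the $v_{ij}$.
Then $e_i$ is the composite
\[
\Pi^c(D_i^\circ)\xrightarrow{z^!}\Pi(Z,N_{Z/D_i})\xrightarrow{\ind(\sigma)}\Pi(Z,N_i)\xrightarrow{z_*}\Pi(D_i^\circ,N_i),
\]
where $\ind(\sigma)$ is induced by the Euler class of $(N_i,\sigma)$ with support in $Z$.
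\end{prop}

\begin{proof}
We form the localization objects on $D_i$.
Pullback along $\sigma$ factors $\epsilon_i$ as $q_*\un\to Q_Z\to B_\Sigma$.
So $\bar\epsilon_i$ factors as
\[
\Th(-N_i)\to A_Z=z_*\Th(-N_{Z/D_i})\to K_\Sigma .
\]
The first arrow is the Euler class with support, and by adjunction it factors through $z_*z^*\Th(-N_i)$.
Now tensor with $Q_i'$, which is $\un$ near $Z$, and push forward to $S$.
\end{proof}

\begin{rem}
For a log surface over a perfect field, choose rational sections $\sigma_i$ of $N_i$ which are invertible at the nodes.
Their values at the nodes form a framing, and Proposition \ref{prop:index} applies with $Z$ the set of zeros and poles.
So, already in $\SH(k)$, the map $\beta$ is a finite sum of maps which factor through Thom spectra over closed points.
There is one term for each zero or pole, and there are two terms for each node.
\end{rem}

\subsection{The case of motives of surfaces}

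\begin{num}\label{num:H}
Let $(X,D)$ be a log surface over a perfect field $k$, and choose the $\sigma_i$ as above.
We work in $\DM(k)$ and put $\cH=h(D)(1)[2]$.
This motive is rigid, and
\[
\Hom(\un,\cH)=\Pic(D),\qquad M(D)=\cH^\vee(1)[2],\qquad M(X/U)=\cH(1)[2].
\]
Hence $\beta$ is an element of $\Hom(\cH^\vee,\cH)=\rK(\cH,\cH)$.
The first factor corresponds to the source.

For a smooth point $x$ of $D$, let $[x]\in\Pic(D_{k(x)})$ be the class of $x$ viewed as a $k(x)$-point.
Now let $x$ be a node on $D_i$, and let $w\neq0$ lie in $T_xD_i=\cO_{D_i}(x)|_x$.
Over $k(x)$, trivialize $\cO_{D_i}(x)$ by $-w$ at $x$ and by $1$ at the other nodes.
We write $[w]$ for the resulting class in $\Pic(D_i,D_i\cap\Sigma)$.
We also write $[w]$ for its image in $\Pic(D_{k(x)})$, obtained by gluing with the trivial bundle on the other components.
For $x\in D_{ij}$, recall that $\sigma_i(x)\in N_{i,x}=T_xD_j$.
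\end{num}

\begin{thm}\label{thm:symbols}
In $\rK(\cH,\cH)$ we have
\[
\beta=\sum_i\sum_{x\in D_i^\circ}\ord_x(\sigma_i)\,\{[x],[x]\}_x+\sum_{i\ne j}\sum_{x\in D_{ij}}\{[\sigma_i(x)],[-\sigma_j(x)]\}_x .
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:plumbing} and Proposition \ref{prop:index}, $\beta$ is a sum of composites
\[
M(D)\to M(x)(1)[2]\to M(X/U).
\]
Such a composite equals $\{\xi,\xi'\}_x$, where $\xi,\xi'\in\Pic(D_{k(x)})$ are the classes of the two maps.
To find these classes we may assume that $x$ is rational.
On motives, the Euler class of a line bundle is its first Chern class, and the same holds for the relative classes.
So for $x\in D_i^\circ$ the index is $\ord_x(\sigma_i)$, while $x^!$ and $x_*$ both have class $[x]$.

Let now $x$ be a node on a component $C$, and let $0\ne w\in T_xC$.
We must show that $w_*$ has class $[-w]$ and that $w^!$ has class $[w]$.
We form the localization objects on $C$.

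The class of $w_*$ is the composite $\Th(-\cO(x))\to A_x\to K_\Sigma$ of the fundamental class of $x$ with the map defined by $w$.
By Lemma \ref{lm:Q}(2), this is the Euler class of $\cO(x)$ relative to the trivialization by $w$ at $x$ and by $1$ at the other nodes.
So it is $[-w]$.

The map $w^!$ factors through $x^*Q_x(1)[2]$, which is the cofiber of $M(x)\to M(C/C-x)$.
On $M(C/C-x)$ it is the purity isomorphism.
It is therefore represented by the line bundle $\cO(x)$, trivialized by $1$ on $C-x$ and by $\lambda w$ at $x$, for a unit $\lambda$.
The construction of $\lambda$ is local around $x$.
It makes sense for a smooth curve with a section over any smooth $k$-scheme, and it commutes with base change.
For the deformation of $C$ to $T_xC$ it yields a unit on $\Aff^1$, which is constant.
So we may compute $\lambda$ for $C=\PP^1$ with coordinate $t$, with $x=0$ and $\Sigma=\{0,\infty\}$.
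In this case
\[
w^!\colon M^c(\Gm)=h(\Gm)(1)[2]\to\un(1)[2]
\]
is the restriction to the point $w\in\Gm(k)$.
Its class is the line bundle of the divisor $(w)$, trivialized by $1$ at $0$ and at $\infty$.
Multiplication by $(t-w)/t$ identifies this with the line bundle of the divisor $(0)$, trivialized by $-w$ at $0$ and by $1$ at $\infty$.
Hence $\lambda=-1$.
\end{proof}

\begin{num}\label{num:P}
Assume that the nodes are rational and that each $D_i$ has a rational point.
Let $c$ be the number of connected components of $D$, and let $\cP$ be its Picard scheme.
There is a split exact sequence
\[
0\to G\to\cP\xrightarrow{\deg}\ZZ^I\to0,
\]
where $G=\Pic^0_D$ is an extension of the product of the Jacobians of the $D_i$ by a split torus.

The motive $\cH$ is the fiber of $\bigoplus_ih(D_i)(1)[2]\to h(\Sigma)(1)[2]$.
So it is the effective motivic complex $Y\mapsto R\Gamma(Y\times D,\Gm)[1]$.
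Its homology sheaves are $\cP$ in degree $0$ and $\Gm^c$ in degree $1$.
A base point on each connected component gives a splitting $\cH\simeq\cP\oplus\un(1)[2]^{c}$.
By connectivity $\rK(\cH,\cH)=\rK(\cP,\cP)$, and we obtain
\begin{equation}\label{eq:motive}
M(L(X,D))\simeq\un^c\oplus\un(2)[3]^c\oplus\Cone\big(\beta\colon\cP^\vee\to\cP\big)(1)[1].
\end{equation}

Put $\ell_i=\cO_X(D_i)|_D$, and let $\ell\colon\ZZ^I\to\cP$ be the map defined by the $\ell_i$.
Then $\mu=\deg\circ\,\ell$ is the intersection matrix.
By Theorem \ref{thm:symbols},
\begin{equation}\label{eq:margins}
(\deg_i\otimes1)(\beta)=\ell_i=(1\otimes\deg_i)(\beta).
\end{equation}
Indeed, trivialize $\ell_i$ by $\sigma_i$ at the nodes on $D_i$, and by $1$ at the other nodes.
Its restrictions to the components then add up to $\operatorname{div}(\sigma_i)+\sum_x[-\sigma_i(x)]$, which is the left-hand side.
For the right-hand side, use $-\sigma_i$ in place of $\sigma_i$.
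\end{num}

\begin{num}\label{num:characters}
Assume moreover that all $D_i$ are rational, and let $\Gamma$ be the dual graph of $D$.
Let $f$ be a unit on $D-\Sigma$ whose orders on the two branches at each node add up to zero.
By Weil reciprocity, evaluation of $f$ on divisors defines a character of each relative Picard scheme of $(D_i,D_i\cap\Sigma)$.
If $f=\gamma t^n+\cdots$ in a local parameter $t$ at a node, reciprocity also gives
\[
f([w])=\gamma\cdot dt(w)^n .
\]
By the condition on the orders, these characters descend to a character $f\colon\cP\to\Gm$.
The orders of $f$ form a cycle on $\Gamma$, and this identifies the character group of $G$ with $H_1(\Gamma)$.
Functions $f_m$ which lift a basis of $H_1(\Gamma)$ therefore split $\cP$ as the product of a split torus and $\ZZ^I$.
Applying these characters to Theorem \ref{thm:symbols} and \eqref{eq:margins} gives the following.
\end{num}

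\begin{cor}\label{cor:blocks}
In the setting of \ref{num:characters}, the blocks of $\beta\colon\cP^\vee\to\cP$ are
\[
\mu_{ij}=D_i\cdot D_j\in\ZZ,\qquad b_{im}=b'_{mi}=f_m(\ell_i)\in k^\times,
\]
and
\[
a_{mn}=\sum_i\sum_{x\in D_i^\circ}\ord_x(\sigma_i)\{f_m(x),f_n(x)\}_x
+\sum_{i\ne j}\sum_{x\in D_{ij}}\big\{f_m([\sigma_i(x)]),f_n([-\sigma_j(x)])\big\}\in K_2(k).
\]
\end{cor}

\section{From motives to motivic spectra}

\subsection{Connectivity of links}

\begin{prop}\label{prop:truncation}
Let $k$ be a perfect field, and let $L$, $L'$ be the links of two log pairs of dimension $n\geq2$.
\begin{enumerate}
\item The spectrum $L$ is rigid and connective, and $L^\vee$ is $(1-n)$-connective.
\item Let $R=\tau_{\le n-2}\un$. If $R\otimes L\simeq R\otimes L'$ as $R$-modules, then $L\simeq L'$.
\end{enumerate}
In particular, the link of a log surface is determined by its Milnor--Witt motive.
\end{prop}

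\begin{proof}
For $\varnothing\ne J\subset I$, put $D_J=\bigcap_{j\in J}D_j$, with normal bundle $N_J$.
By descent for the cover of $D$ by its components \cite[Theorem 5.3.2]{DDO1}, $L$ is a finite extension of the spectra
\[
\Pi(D_J)[\sharp J-1]\qquad\text{and}\qquad\Pi(D_J,N_J)[-\sharp J].
\]
These are rigid and connective.
Their duals $\Pi(D_J,-T_{D_J})[1-\sharp J]$ and $\Pi(D_J,-T_X)[\sharp J]$ are $(1-n)$-connective.
This proves (1).

The fiber $\cF$ of $\un\to R$ is $(n-1)$-connective.
An isomorphism of modules corresponds to a map $L\to R\otimes L'$.
The obstruction to lifting this map to $L'$ lies in $[\un,L^\vee\otimes L'\otimes\cF[1]]$, which is zero by (1).
The cone $E$ of a lift is connective, and $R\otimes E=0$.
So $E\simeq\cF\otimes E$, and $E=0$ because $\cF$ is $1$-connective.

For the last assertion, the Milnor--Witt motivic cohomology spectrum is connective with $\upi_0=\uK^{MW}$, so it has a ring map to $\tau_{\le0}\un$.
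\end{proof}

\subsection{The bottom and top cells}\label{ss:cells}

In the rest of this section $k$ is algebraically closed, and $L$ is the link of a log surface $(X,D)$.
For a rigid spectrum $E$ we put $E^*=E^\vee(2)[3]$.

\begin{prop}\label{prop:selfdual}
There is an isomorphism $L\simeq L^*$.
\end{prop}

\begin{proof}
The functor $\uHom(-,\un)$ on $\SH(X)$ sends $\un\to B_D$ to $A_D\to\un$.
For $Z$ smooth, $B_Z$ is reflexive by purity.
Hence $B_D$ is reflexive, being a finite extension of such objects.
It follows that the composite $A_D\to\un\to B_D$ is its own dual.
Its cofiber is $E=B_D\otimes Q_D$, which has proper support.
Therefore
\[
L\simeq p_\sharp E[-1]\simeq p_*(\Th(T_X)\otimes E)[-1],\qquad L^\vee\simeq p_*E .
\]
It suffices to show that $\Th(T_X)\otimes E\simeq E(2)[4]$.

The diagonal of a symmetric matrix over $\FF_2$ lies in its image, because the linear form $x\mapsto x^t\mu x$ vanishes on the kernel.
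So there is a divisor $\Delta$ supported on $D$ with $\Delta\cdot D_i\equiv D_i^2\pmod 2$ for all $i$.
By the adjunction formula, the determinant of $\mathcal V=(T_X\oplus\cO(\Delta))|_D$ has even degree on every $D_i$.
As $G(k)$ is divisible, $\det\mathcal V\simeq\theta^{\otimes2}$ for a line bundle $\theta$ on $D$.

The class of a vector bundle in $K_0(D)$ depends only on its rank and determinant.
Indeed, after a twist the bundle is globally generated, and it is then an extension of a line bundle by a trivial bundle.
Hence $[\mathcal V]=3+[\theta]-[\theta^{-1}]$.
The $D$-schemes $\theta^\times$ and $(\theta^{-1})^\times$ are isomorphic, so $\Th(\theta)\simeq\Th(\theta^{-1})$; this is the observation used in \cite{Ron}.
Thus $\Th(\mathcal V)\simeq\un(3)[6]$ in $\SH(D)$.
Finally, $\cO(\Delta)$ is trivial on $U$, so $\Th(\cO(\Delta))\otimes Q_D\simeq Q_D(1)[2]$.
The claim follows.
\end{proof}

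Let $\widetilde L$ be the fiber of the canonical map $L\to\Pi(D)\to\un^c$.

\begin{cor}\label{cor:cells}
There is a decomposition $L\simeq\un^c\oplus L^\flat\oplus\un(2)[3]^c$ such that both $L^\flat$ and $(L^\flat)^*$ are direct summands of $\widetilde L$.
\end{cor}

\begin{proof}
Choose base points $\un^c\to\Pi(D)$.
They lift to a map $s\colon\un^c\to L$, because $\Pi(X/U)$ is $1$-connective.
So $L\simeq\un^c\oplus\widetilde L$.
By Proposition \ref{prop:selfdual}, also $L\simeq\un(2)[3]^c\oplus\widetilde L^*$.
Since $[\un,\un(2)[3]]=0$, the split monomorphism $s$ lands in $\widetilde L^*$, and we can write $\widetilde L^*=\un^c\oplus L^\flat$.
Then $\widetilde L\simeq\Cone(s)\simeq\un(2)[3]^c\oplus L^\flat$.
\end{proof}

\begin{lm}\label{lm:cancel}
The motive $M(L)$ determines $c$.
Moreover, it determines up to isomorphism any motive $P$ such that $M(L)\simeq\un^c\oplus P\oplus\un(2)[3]^c$.
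\end{lm}

\begin{proof}
Motivic cohomology vanishes in negative weights, so
\[
\Hom(M(L),\un)=\Hom(M(D),\un)=\ZZ^c .
\]
By Proposition \ref{prop:selfdual}, also $\Hom(\un(2)[3],M(L))\simeq\ZZ^c$.
It follows that $\Hom(P,\un)=0$ and $\Hom(\un(2)[3],P)=0$.
So $P\oplus\un(2)[3]^c$ is the fiber of the universal map $M(L)\to\un^c$, and $P$ is the cofiber of the universal map from $\un(2)[3]^c$ to this fiber.
\end{proof}

\subsection{Lifting isomorphisms}

\begin{lm}\label{lm:vanishing}
For the links $L_1$, $L_2$ of two log surfaces, $[\un,\widetilde L_1\otimes\widetilde L_2\otimes\cI\otimes\GG^{-2}]=0$.
\end{lm}

\begin{proof}
Let $C$ be a smooth proper connected curve with a base point, and let $v$ be a virtual bundle of rank $0$ on $C$.
Write $\widetilde\Pi(C,v)$ for the cofiber of the base point $\un\to\Pi(C,v)$.

The fiber of $\Pi(D)\to\un^c$ is an extension of a sum of copies of $\un[1]$ by $\bigoplus_i\widetilde\Pi(D_i,0)$.
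The spectrum $\Pi(X/U)[-1]$ is an extension of $\bigoplus_i\Pi(D_i,N_i-1)\otimes\GG$ by a sum of copies of $\GG^{2}$.
So each $\widetilde L$ is a finite extension of connective spectra of three kinds:
\[
\text{(a) }\un[1];\qquad\text{(b) }\GG\text{ or }\GG^2;\qquad\text{(c) }\widetilde\Pi(C,v)\otimes\GG^q .
\]
Here exponents of $\GG$ are tensor powers.
It suffices to prove the vanishing with $\widetilde L_1$ and $\widetilde L_2$ replaced by such spectra.
If one of them is of kind (a), it holds by connectivity.
If both are of kind (b), the group is $\mathrm I^{q+1}(k)$ for some $q\geq0$, which is zero.

For the remaining cases, let $Y$ be a pointed smooth proper connected curve, or a product of two such curves.
We claim that $[\un,\Pi(Y,v)\otimes\cI\otimes\GG^q]$ is generated by the image of the base point, for every $q$ and every $v$ of rank $0$.
This group is the cokernel of the last map in \eqref{eq:RS} for $F=k$.
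For $q\ge0$ it is zero.
For $q<0$ we have $\mathrm I^{q+1}(k)=\ZZ/2$, and $\mathrm I^{q+2}(k(y))$ contains the forms $\langle f\rangle-1$.
The boundary of such a form is $\operatorname{div}(f)$ modulo $2$, whatever the twist.
So the group is a quotient of $\CH_0(Y)/2$.
This is $\ZZ/2$, because the group of zero-cycles of degree $0$ is divisible.
The claim follows.

Now $\widetilde\Pi(C,v)$, respectively $\widetilde\Pi(C,v)\otimes\widetilde\Pi(C',v')$, is the cofiber of a map from a connective spectrum to $\Pi(C,v)$, respectively $\Pi(C\times C',v+v')$.
The base point factors through this map.
So the group in question is a quotient of the group in the claim, and the base point dies in it.
\end{proof}

The next lemma is a form of Bachmann's theorem \cite{Bac}.
We include a proof because the characteristic is not inverted.

\begin{lm}\label{lm:conservative}
Let $E$ lie in the thick subcategory generated by the spectra $\Pi(Y,v)$ with $Y$ smooth and proper.
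If $\uK^M\otimes E=0$, then $E=0$.
\end{lm}

\begin{proof}
Let $F/k$ be finitely generated.
By the Tsen--Lang theorem, $\mathrm I^{n}(F')=0$ as soon as $n$ exceeds the transcendence degree of $F'/k$.
So by \eqref{eq:RS}, for $E=\Pi(Y,v)$ there is an integer $q_0$ with
\[
\upi_m(\cI\otimes E)_q(F)=0\qquad\text{for all $m$ and all $q\geq q_0$.}
\]
This property passes to the thick subcategory.

The spectrum $E$ is bounded below.
If it is nonzero, we may assume that it is connective and that $\cN=\upi_0(E)\neq0$.
Let $\cF$ be the fiber of $\un\to\uK^M$.
It is connective, with $\upi_0(\cF)=\cI$.
By hypothesis $\cF\otimes E\simeq E$, so $\cN\simeq\upi_0(\cI\otimes E)$.
Hence $\cN_q(F)=0$ for $q\gg0$.
On the other hand $\cN/\eta=\upi_0(\uK^M\otimes E)=0$, so $\eta\colon\cN_{q+1}(F)\to\cN_q(F)$ is surjective for all $q$.
Thus $\cN$ vanishes on every $F$, a contradiction.
\end{proof}

\begin{thm}\label{thm:lifting}
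Let $k$ be algebraically closed, and let $L_1$, $L_2$ be the links of two log surfaces.
If $M(L_1)\simeq M(L_2)$, then $L_1\simeq L_2$ in $\SH(k)$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:cells} and Lemma \ref{lm:cancel}, the two pairs have the same $c$, and $M(L_1^\flat)\simeq M(L_2^\flat)$.
Extending scalars along $H\ZZ\to\uK^M$, we get an isomorphism of $\uK^M$-modules.
It corresponds to a map $L_1^\flat\to\uK^M\otimes L_2^\flat$.
With $\cF$ as in the previous proof, the obstruction to lifting this map to $L_2^\flat$ lies in
\[
[L_1^\flat,\cF\otimes L_2^\flat[1]]
=[\un,(L_1^\flat)^*\otimes L_2^\flat\otimes\cF\otimes\GG^{-2}]
=[\un,(L_1^\flat)^*\otimes L_2^\flat\otimes\cI\otimes\GG^{-2}].
\]
The second equality holds because all factors are connective.
By Corollary \ref{cor:cells}, this group is a direct summand of the group in Lemma \ref{lm:vanishing}, so it is zero.
A lift $L_1^\flat\to L_2^\flat$ becomes invertible after tensoring with $\uK^M$.
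It is therefore invertible, by Lemma \ref{lm:conservative}.
\end{proof}

\section{Classification over algebraically closed fields}

In this section $k$ is algebraically closed, and we use the notation of \ref{num:P}.

\subsection{The invariants}

\begin{num}
Let $\Lambda=\ker(\mu)$, and let $\Phi$ be the torsion subgroup of $\operatorname{coker}(\mu)$.
The map $\ell$ restricts to $u\colon\Lambda\to G$.
This defines a $1$-motive $\sM=[\Lambda\to G]$, which we regard as the motive $\Cone(u)$.
Since $\Hom(\un,G[1])=0$, we have
\[
\rK(\sM,\sM)=\rK(G,G)\big/\big(\{u(\Lambda),G(k)\}+\{G(k),u(\Lambda)\}\big).
\]

Two retractions $r,r'\colon\cP\to G$ of the inclusion differ by $r'-r=\sum_ih_i\deg_i$, with $h_i\in G(k)$.
By \eqref{eq:margins},
\begin{equation}\label{eq:change}
(r'\otimes r')(\beta)-(r\otimes r)(\beta)=\sum_i\big(\{h_i,r'(\ell_i)\}+\{r(\ell_i),h_i\}\big).
\end{equation}
We call $r$ \emph{admissible} if $r\ell(\ZZ^I)\subset u(\Lambda)$.
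To construct one, write $\ZZ^I=\Lambda\oplus V$.
The map $\mu$ is injective on $V$, and $G(k)$ is divisible.
So any retraction can be modified to satisfy $r\ell(V)=0$, and it is then admissible.
\end{num}

\begin{df}
The class $\kappa(X,D)\in\rK(\sM,\sM)$ is the image of $(r\otimes r)(\beta)$, where $r$ is an admissible retraction.
\end{df}

By \eqref{eq:change} it does not depend on $r$.
Theorem \ref{thm:symbols} gives it as an explicit sum of symbols.

\subsection{The classification theorem}

\begin{thm}\label{thm:classification}
Let $k$ be an algebraically closed field.
The link $L$ of a log surface with invariants $(c,\Phi,\sM,\kappa)$ has motive
\begin{equation}\label{eq:normalform}
M(L)\simeq\un^c\oplus\un(2)[3]^c\oplus\big(\Phi\oplus\Cone(\kappa\colon\sM^\vee\to\sM)\big)(1)[1].
\end{equation}
If $L'$ is the link of a second log surface, with invariants $(c',\Phi',\sM',\kappa')$, the following are equivalent.
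\begin{enumerate}
\item $L\simeq L'$ in $\SH(k)$.
\item $M(L)\simeq M(L')$ in $\DM(k)$.
\item $c=c'$, $\Phi\simeq\Phi'$, and there are isomorphisms of $1$-motives $\phi,\psi\colon\sM\to\sM'$ with $(\phi\otimes\psi)(\kappa)=\kappa'$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $V$ and $r$ with $r\ell(V)=0$.
Then $(r,\deg)$ identifies $\cP$ with $G\oplus\Lambda^\vee\oplus V^\vee$.
Put $\tilde\kappa=(r\otimes r)(\beta)$.
By \eqref{eq:margins} and the symmetry of $\mu$,
\[
\beta=\begin{pmatrix}\tilde\kappa&u&0\\ u^\vee&0&0\\0&0&\mu_V\end{pmatrix}
\colon G^\vee\oplus\Lambda\oplus V\longrightarrow G\oplus\Lambda^\vee\oplus V^\vee .
\]
The map $\mu_V$ is injective with cokernel $\Phi$.
The cone of the upper left $2\times2$ block is the cone of $(\tilde\kappa,u^\vee)\colon G^\vee\to\sM\oplus\Lambda^\vee$.
Since $\sM^\vee$ is the fiber of $u^\vee$, this is also the cone of the composite
\[
\sM^\vee\to G^\vee\xrightarrow{\tilde\kappa}G\to\sM,
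\]
which is $\kappa$.
So \eqref{eq:normalform} follows from \eqref{eq:motive}.
It shows that (3) implies (2).
By Theorem \ref{thm:lifting}, conditions (1) and (2) are equivalent.

It remains to deduce (3) from (2).
In weight $0$, the motivic cohomology of a smooth scheme depends only on its set of connected components.
As $G$ is an extension of Jacobians by a split torus, it follows that
\begin{equation}\label{eq:weight0}
\Hom(G\otimes P,\un[m])=0\qquad\text{for all $m$ and all effective geometric motives $P$.}
\end{equation}
Consequently, for $m\le1$,
\begin{equation}\label{eq:orth}
\Hom\big(\Phi\oplus\sM,\sM'^\vee[m]\big)
=\Hom_{D(\ZZ)}\big((\Phi\oplus\Lambda[1])\otimes\Lambda'[1],\ZZ[m]\big)=0 .
\end{equation}
In the same way $\Hom(\sM,\Phi')=\Hom_{D(\ZZ)}(\Lambda[1],\Phi')=0$.
These vanishings also hold with the two surfaces exchanged.

By (2) and Lemma \ref{lm:cancel}, we have $c=c'$ and an isomorphism $\Phi\oplus\Cone(\kappa)\simeq\Phi'\oplus\Cone(\kappa')$.
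By \eqref{eq:orth} for $m=0,1$, it extends uniquely to an isomorphism from the triangle
\[
\sM^\vee\xrightarrow{(0,\kappa)}\Phi\oplus\sM\to\Phi\oplus\Cone(\kappa)\to\sM^\vee[1]
\]
to its primed analog.
Write its first component as $(\phi^\vee)^{-1}$, for an isomorphism of motives $\phi\colon\sM\to\sM'$.
The second component and its inverse are triangular matrices.
So the diagonal entries $\Phi\to\Phi'$ and $\psi\colon\sM\to\sM'$ are isomorphisms.
Commutativity gives $\psi\kappa\phi^\vee=\kappa'$, that is, $(\phi\otimes\psi)(\kappa)=\kappa'$.

Finally, $\Hom(G,\Lambda'[m])=0$ for all $m$, by \eqref{eq:weight0}.
So a map of motives $\sM\to\sM'$ extends uniquely to a map between the triangles $\Lambda\to G\to\sM$ and $\Lambda'\to G'\to\sM'$.
A map of sheaves $G\to G'$ is a homomorphism of group schemes.
Thus $\phi$ and $\psi$ induce isomorphisms of $1$-motives.
These have the same effect on $\rK(\sM,\sM)$ as $\phi$ and $\psi$, since this group is a quotient of $\rK(G,G)$.
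\end{proof}

Every smooth surface has a smooth compactification with strict normal crossing boundary.
So Theorem \ref{thm:classification} classifies the spectra $\Pi^\infty(U)$ for all smooth surfaces $U$ over $k$.
For a good resolution of a normal surface singularity we have $c=1$ and $\Lambda=0$, and the invariants are $\Phi$, $G$ and $\kappa\in\rK(G,G)$.

\begin{cor}
Over $\overline\FF_p$, links of log surfaces are classified by $(c,\Phi,\sM)$.
\end{cor}

\begin{proof}
The group $G(k)$ is torsion and divisible, so $G(k)\otimes G(k)=0$.
Hence $\rK(G,G)=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two rational curves meeting in three points}\label{ss:theta}

On $X_0=\PP^1\times\PP^1$, with coordinates $(z,w)$, let $D_1$ be the curve $w=z$ and $D_2$ the curve $w=z^2$.
They meet transversally at $z=0,1,\infty$, and $D_1^2=2$, $D_2^2=4$.
Consider the two units on $D_1^\circ\sqcup D_2^\circ$
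\[
f_1=(z,z^{-1}),\qquad f_2=\big(1-z,(1-z)^{-1}\big).
\]
By \ref{num:characters}, they define a retraction $r_0=(f_1,f_2)\colon\cP\to G=\Gm^2$.

Let $k$ be algebraically closed, and let $z_1\ne z_2$ lie in $k-\{0,1\}$.
Put $s=z_1z_2$ and $t=(1-z_1)(1-z_2)$.
Let $X$ be the blow-up of $X_0$ at the two points of $D_1$ with coordinates $z_1$ and $z_2$.
Let $U_{s,t}$ be the complement in $X$ of the strict transform of $D_1\cup D_2$.
Then
\[
\mu=\begin{pmatrix}0&3\\3&4\end{pmatrix},\qquad c=1,\qquad\Phi=\ZZ/9,\qquad\sM=\Gm^2 .
\]
The divisor $D_1+D_2$ has positive degree on every curve of $X$.
So it is ample by Nakai's criterion, and $U_{s,t}$ is affine.

\begin{prop}\label{prop:theta}
We have $\Pi^\infty(U_{s,t})\simeq\Pi^\infty(U_{s',t'})$ if and only if $\{s,t\}=\pm\{s',t'\}$ in $K_2(k)$.
\end{prop}

\begin{proof}
The group $K_2(k)$ is uniquely divisible \cite{BT}, so we may compute modulo torsion in $G(k)$.
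Choose $\sigma_1$ and $\sigma_2$ with values $\partial_z,\partial_z,\partial_{1/z}$ at the nodes $0,1,\infty$.
Then the nodal symbols in Corollary \ref{cor:blocks} have entries $\pm1$.
The other symbols vanish by the relations $\{z,1-z\}=0$ and $\{z,z\}=\{z,-1\}$.
Hence $(r_0\otimes r_0)(\beta)=0$.

A general fiber $z=\lambda$ of $X_0$ has image $(1,1)$ under $r_0$.
A general fiber $w=\lambda^2$ has image
\[
(\lambda^2,1-\lambda^2)\cdot(-\lambda^2,1-\lambda^2)^{-1}=(-1,1).
\]
So line bundles coming from $X_0$ have torsion image.
In additive notation, and with $g=(s,t)$, we get $r_0(\ell_1)=-g$ and $r_0(\ell_2)=0$.
The admissible retraction is therefore $r=r_0-\frac49g\deg_1+\frac13g\deg_2$.
By \eqref{eq:change},
\[
\kappa=\frac49\{g,g\}=\frac49\begin{pmatrix}0&\{s,t\}\\-\{s,t\}&0\end{pmatrix}.
\]
The subgroup of $K_2(k)$ generated by the entries is invariant under $\mathrm{GL}_2(\ZZ)\times\mathrm{GL}_2(\ZZ)$.
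It is torsion-free, so it determines $\{s,t\}$ up to sign.
The sign is changed by $(\phi,\psi)=(1,-1)$.
We conclude by Theorem \ref{thm:classification}.
\end{proof}

Every symbol occurs.
Indeed, multiplying $s$ by a root of unity does not change $\{s,t\}$, and so we can arrange that $z^2-(1+s-t)z+s$ has distinct roots.
Since $K_2(\CC)$ is uncountable, a single boundary curve with a single Mumford matrix gives uncountably many stable motivic homotopy types at infinity over $\CC$.

\subsection{Cones over curves}

Let $k$ be algebraically closed, and let $C$ be a smooth proper connected curve with Jacobian $J$.
Let $X$ be the total space of a line bundle $N=\cO(\sum n_xx)$ of degree $d\ne0$ on $C$, and let $D$ be the zero section.
Then $\Phi=\ZZ/d$ and $\sM=J$.
Choose $e\in\Pic(C)$ with $de=N$.
Theorem \ref{thm:symbols} gives
\begin{equation}\label{eq:cone}
\kappa=\sum_xn_x\{x-e,x-e\}\in\rK(J,J).
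\end{equation}
By the decomposition of $M(C)$ in \ref{num:motives}, the group $\rK(J_1,J_2)$ attached to two curves is the Albanese kernel in $\CH_0(C_1\times C_2)$.

\begin{ex}
Let $C$ have genus $g\geq2$ and take $N=\omega_C^{-1}$.
Then
\[
(2g-2)\kappa=K_C\times K_C-(2g-2)\delta_*K_C,
\]
where $K_C$ is the canonical class and $\delta$ is the diagonal.
This is the Faber--Pandharipande cycle.
It is nonzero for a very general complex curve of genus $g\geq4$, by Green--Griffiths \cite{GG}.
For $N=\cO((2-2g)x)$ we have $\kappa=0$.
So for such a curve, the two cone singularities have diffeomorphic links and the same $1$-motive, but their motivic links differ.
\end{ex}

\begin{prop}
The following conditions on an algebraically closed field $k$ are equivalent.
\begin{enumerate}
\item Links of log surfaces with $D$ smooth are classified by $(c,\Phi,\sM)$.
\item The class $\kappa$ vanishes for all log surfaces with $D$ smooth.
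\item The Albanese kernel of every product of two smooth proper curves over $k$ is zero.
\end{enumerate}
\end{prop}

For $k=\overline\QQ$, condition (3) is the Bloch--Beilinson conjecture for these surfaces.

\begin{proof}
If $D$ is smooth, $G$ is a product of Jacobians, so (3) implies (2).
By Theorem \ref{thm:classification}, (2) implies (1).

Assume (1).
Take $N=\cO(z-x-y)$, and put $\xi=x-z$ and $\xi'=y-z$.
Then \eqref{eq:cone} gives
\[
\kappa=\{\xi+\xi',\xi+\xi'\}-\{\xi,\xi\}-\{\xi',\xi'\}=\{\xi,\xi'\}+\{\xi',\xi\}.
\]
This is zero for $x=z$, and the other invariants do not depend on $x,y,z$.
So by (1) and Theorem \ref{thm:classification} it is always zero.
By bilinearity, $\{\xi,\xi'\}+\{\xi',\xi\}=0$ for all $\xi,\xi'\in J(k)$ and all $C$.

Given $C_1$ and $C_2$, let $C\subset C_1\times C_2$ be a smooth ample curve.
Then $(q_1,q_2)\colon J\to J_1\times J_2$ is surjective.
For $\xi_i\in J_i(k)$, choose $\xi$ over $(\xi_1,0)$ and $\xi'$ over $(0,\xi_2)$.
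Applying $q_1\otimes q_2$ to the relation gives $\{\xi_1,\xi_2\}=0$.
Hence $\rK(J_1,J_2)=0$.
\end{proof}

\subsection{Finite fields and threefolds}

Neither the hypothesis on the field nor the hypothesis on the dimension can be dropped from Theorem \ref{thm:lifting}.

\begin{ex}
Let $k=\FF_q$ with $q\geq11$ odd, and let $(X_0,D)$ be as in \S\ref{ss:theta}.
Let $X_1$ be the blow-up of $X_0$ at four rational points of $D_1^\circ$ and eight rational points of $D_2^\circ$.
We choose the points so that the product of their twelve $z$-coordinates is not a square.
The Mumford matrices of $(X_0,D)$ and $(X_1,D)$ are
\[
\begin{pmatrix}2&3\\3&4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-2&3\\3&-4\end{pmatrix}.
\]
Both are unimodular.
Cancelling $\mu$ in \eqref{eq:motive} leaves a matrix with entries in $K_2(k)=0$.
So both links have the motive
\[
\un\oplus\un[1]^{2}\oplus\un(2)[2]^{2}\oplus\un(2)[3].
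\]

We distinguish the spectra by Voevodsky's operation \cite{Voe2}
\[
\mathrm{Sq}^2\colon[\un(2)[4],H\ZZ/2\otimes L[1]]\longrightarrow[\un(1)[2],H\ZZ/2\otimes L[1]].
\]
We have $\Pi(X/U)=\Pi(D,-T_X)^\vee$ by \cite[\S5.2]{DDO1}, and $M(D)=\un\oplus\un[1]^2\oplus\un(1)[2]^2$.
So by \eqref{eq:link} the source is $\ZZ/2$, generated by the Thom class of $-T_X$.
By \eqref{eq:link} and \eqref{eq:margins}, the target contains $\Pic(D)/(2\Pic(D)+\ZZ\ell_1+\ZZ\ell_2)$.
The operation $\mathrm{Sq}^2$ multiplies a Thom class by $c_1$.
Hence it sends the generator to the class of $\omega_X|_D$ in this quotient.

For $X_0$ this class is zero, as $\omega_{X_0}$ is a square.
For $X_1$ it is the class of the sum of the twelve points, which has even degree on both components.
If that class were zero, the sum would lie in $2\Pic(D)$, because $\mu$ is invertible modulo $2$.
But $f_1$ takes a non-square value on it.
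So $\Pi^\infty(X_0-D)\not\simeq\Pi^\infty(X_1-D)$.
\end{ex}

\begin{ex}
Let $k=\CC$, and let $Y$ be the blow-up of $\PP^2$ at a point, with hyperplane class $H$ and exceptional curve $E$.
The total space of a line bundle $N$ on $Y$ has type at infinity $\Pi(N^\times)$, by \cite[\S3.3]{DDO1}.
Its motive is the fiber of $c_1(N)\colon M(Y)\to M(Y)(1)[2]$.
When $c_1(N)$ is primitive, this fiber is
\[
\un\oplus\un(1)[2]\oplus\un(2)[3]\oplus\un(3)[5].
\]
The complex points of $N^\times$ retract onto a closed oriented $5$-manifold.
On this manifold, $\mathrm{Sq}^2\colon H^3\to H^5$ is the cup product with $w_2$, which is the pullback of $c_1(Y)=3H-E$.
By the Gysin sequence, $w_2$ is zero for $c_1(N)=H-E$ and nonzero for $c_1(N)=H$.
So these two threefolds have the same boundary motive and different stable motivic homotopy types at infinity.
\end{ex}

\end{document}
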